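\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\def\pr{\noindent{\bf Proof: }}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\m{{\mathfrak m}}
\def\AA{{\cal A}}
\def\BB{{\cal B}}
\begin{document}
\begin{center}
{\LARGE\bf Centers of holomorphic foliations\\ and lifts of Frobenius\\}
\vspace{.2in}
{\small Keywords: center problem - reversibility - Cartier operator - Melnikov functions\\
Math. classification: 34C07 - 32S65 - 14G20}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
This paper studies the center problem over $p$-adic rings. We show that, $2$-adically, rational reversibility accounts for all centers of all degrees. A polynomial system with integer coefficients and a rotation as linear part has a center if and only if, modulo every power of $2$, it is the pull-back of a non-singular foliation by a rational map with a fold at the origin. The corresponding statement holds at every prime where a Hasse invariant of the center is a unit. As an application we obtain a substitute for Picard-Lefschetz theory which needs no global first integral: one center forces the other singular points along an algebraic curve modulo $p$ to be centers, and their Melnikov functions vanish simultaneously.
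\end{abstract}
\setcounter{section}{-1}

\section{Introduction}
Consider the system
\begin{equation}
\label{sys}
\dot x=-y+P(x,y),\qquad \dot y=x+Q(x,y),
\end{equation}
where $P$ and $Q$ are real polynomials without constant or linear terms. Its orbits are the leaves of $\omega=(x+Q)dx+(y-P)dy$. By the theorem of Poincar\'e and Lyapunov, the origin is a center exactly when a sequence of polynomials in the coefficients, the focal values, vanishes. The center problem asks for the mechanisms which make this happen.

Two mechanisms are classical. The first is the existence of an integrating factor of Darboux type. The second is rational reversibility: the foliation is the pull-back of a non-singular one by a rational map with a fold at the origin. Dulac \cite{dul} classified the quadratic centers. \.Zo\l\c adek \cite{zol} conjectured that the two mechanisms explain all cubic centers, and the same question has since been asked in every degree. Complete answers are known for special classes, such as Li\'enard equations \cite{chr}. Computations over finite fields indicate that already in degree three the center variety has more than a hundred components \cite{bot1,bot2}. Recent progress on Hilbert's sixteenth problem \cite{oai,dls} bounds limit cycles and zeros of Abelian integrals, but does not describe the centers.

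In arbitrary degree, one approach is by deformation. Ilyashenko \cite{ily}, Movasati \cite{mov1,mov2} and Zare \cite{zar} found irreducible components of the center variety by studying Abelian integrals near a foliation with a rational first integral. Picard-Lefschetz theory is what connects one center of such a foliation with the others. For a general center there is no fibration to which that theory could be applied.

The purpose of this text is to prove a structure theorem which assumes nothing about the degree or about first integrals. For integer coefficients it reads as follows (Theorem \ref{two}). {\it The origin is a center of (\ref{sys}) if and only if for every $s$ there are rational functions $u=1+\cdots$, $c=1+\cdots$ and $f=O(3)$, with integer coefficients and denominators equal to $1$ at the origin, such that}
$$
2\omega\equiv u\cdot\tau^*\big(dX+2c(X,y^2)\,y\,dy\big) \pmod{2^{s+1}},\qquad \tau(x,y)=(x^2+2f,\ y).
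$$
So every such center is rationally reversible modulo every power of $2$. Modulo $2$ it also has a polynomial inverse integrating factor which does not vanish at the origin. The general form of the result, Theorem \ref{main}, allows other coefficient rings and other primes. In the limit $s\to\infty$ the map $\tau$ is $2$-adic analytic and we do not show that it is algebraic. We therefore make no claim about \.Zo\l\c adek's conjecture over $\C$. Still, the map is defined on the $2$-adic completion of a Zariski open set, and this has consequences in characteristic zero.

Section \ref{fol} introduces centers over a local ring and their Hasse invariant. Section \ref{car} collects what we need about closed $1$-forms in characteristic $p$. In section \ref{rel} we classify relatively exact forms with integral coefficients and deduce a formal version of the theorem. Section \ref{cen} makes it global. In section \ref{mel} we apply it to the persistence of centers and to Melnikov functions.

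\section{Foliations over a Local Ring}
\label{fol}
Throughout, $A$ is a complete noetherian local ring with maximal ideal $\m$ and perfect residue field $k$ of characteristic $p>0$. We assume that $p$ is not a zero divisor in $A$, and that $k$ is algebraically closed if $p$ is odd. We put $A_\Q=A[1/p]$. A bar denotes reduction modulo $\m$. The examples to keep in mind are $\Z_2$, complete discrete valuation rings, and rings of truncated polynomials over them.

A foliation is given by a polynomial $1$-form $\omega=\omega_xdx+\omega_ydy$ over $A$. This includes foliations of the projective plane, written in an affine chart.

\begin{defi}\rm
The form $\omega$ is {\it integrable} at a point $z\in A^2$ if there are formal power series $\Psi,w$ at $z$, with coefficients in $A_\Q$, such that $w(z)=1$ and $d\Psi=w\,\omega$. The point $z$ is a {\it center} if moreover $\omega(z)=0$ and the determinant of the linear part of $\omega$ at $z$ is a unit of $A$.
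\end{defi}
Over $\C$, a formal first integral of this kind can be replaced by a convergent one \cite{mm}, so this is the usual notion of a Morse center.

Let the origin be a center. Then the linear part of $\omega$ is closed, and we define a coefficient $\alpha\in A$ as follows.

If $p=2$, write the linear part as $\alpha\,x\,dx+\beta\,d(xy)+\gamma\,y\,dy$.

If $p$ is odd, a linear change of coordinates makes the linear part equal to $d(xy)$. For $j\geq2$, the substitution $y\mapsto y+tx^j$ adds $(j+1)t$ to the coefficient of $x^jdx$. It changes neither the linear part nor the coefficients of $x^idx$, $i<j$. We remove in this way the terms $x^jdx$ with $2\leq j\leq p-2$, and let $\alpha$ be the resulting coefficient of $x^{p-1}dx$.

\begin{defi}\rm
We call $\alpha$ the {\it Hasse invariant}. The center is {\it ordinary} if $\alpha$ is a unit, possibly after exchanging $x$ and $y$ at the start.
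\end{defi}
This property depends only on $\bar\omega$. For odd $p$ it says that the $(p-1)$-st Taylor coefficient of a separatrix has the full denominator $p$. For $p=3$ it says that $x^2dx$ or $y^2dy$ has a unit coefficient.

At $p=2$ the condition is automatic for systems of the form (\ref{sys}), since there $\alpha=1$. Every real or complex Morse center can be brought to this situation. Its coefficients generate a finitely generated field, which has a discrete valuation extending the $2$-adic one, and a homothety makes the coefficients integral. The results below carry most information for the homothety which makes them just integral.

Give $x$ and $dx$ weight $1$, and give $y$ and $dy$ weight $p-1$. A series {\it has weight $>n$} if all its monomials do. After the above changes of coordinates and division by $\alpha$, an ordinary center has the {\it normal form}
\begin{equation}
\label{normal}
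\omega=dF_0+(\hbox{weight}>p),\qquad F_0=\frac{x^p+\gamma y^p}{p}+\beta xy .
\end{equation}
Here $\beta^2-\gamma$ is a unit, and $\gamma=0$ if $p$ is odd. The form $dF_0$ has coefficients in $A$ and is homogeneous of weight $p$.

Over $A_\Q$ the polynomial $F_0$ is a product of two coordinates. For odd $p$ it equals $x(\beta y+x^{p-1}/p)$. For $p=2$ it factors after adjoining a square root of $\beta^2-\gamma$. Consequently
\begin{equation}
\label{kernel}
G\in A_\Q[x,y],\quad dG\wedge dF_0=0\quad\Longrightarrow\quad G\in A_\Q[F_0].
\end{equation}

\section{Cartier Theory}
\label{car}
Let $S'$ be an algebra over $k[X,Y]$, and put $S=S'[x,y]/(x^p-X,\,y^p-Y)$. All forms and derivations in this section are relative to $S'$. Write $S=S'\oplus S^+$, where $S^+$ is spanned over $S'$ by the monomials $x^iy^j\neq1$ with $0\leq i,j<p$.

We use two classical facts (\cite{car}, \cite[\S 7]{kat}). First, every closed $1$-form has a unique expression
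\begin{equation}
\label{dec}
\nu=dh+a\,x^{p-1}dx+b\,y^{p-1}dy,\qquad h\in S^+,\quad a,b\in S'.
\end{equation}
Second, for every derivation $v$,
\begin{equation}
\label{cart}
\nu(v^p)-v^{p-1}(\nu(v))=a\,v(x)^p+b\,v(y)^p .
\end{equation}
When $S=k[x,y]$, formula (\ref{cart}) shows that $a^{1/p}dx+b^{1/p}dy$ does not depend on the coordinates. This form is the Cartier transform of $\nu$.

For any $1$-form $\eta$ over $S$ put
$$
v_\eta=\eta_y\partial_x-\eta_x\partial_y,\qquad \Delta_\eta=\eta(v_\eta^p).
$$
Then $v_\eta\wedge v_\eta^p=\Delta_\eta\,\partial_x\wedge\partial_y$. Since $(mv)^p-m^pv^p$ is a multiple of $v$, we have
\begin{equation}
\label{scale}
\Delta_{m\eta}=m^{p+1}\Delta_\eta .
\end{equation}
The curve $\Delta_\eta=0$ is the $p$-divisor of the foliation. It is known that $\eta/\Delta_\eta$ is closed whenever $\Delta_\eta\neq0$ \cite[Theorem 6.2]{cll}. Mendson and Pereira \cite{mp} develop the geometry of the $p$-divisor and of the Cartier transform, and their paper is the closest earlier work to this one. Reduction of formal integrable vector fields is discussed in \cite{ll}. The inverse integrating factor $\Delta_\eta$ vanishes at every singular point, so by itself it does not detect centers.

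\begin{lem}
\label{linear}
Let $\eta=x^{p-1}dx+df+c\,y^{p-1}dy$ with $f\in S$ and $c\in S'$. Then $\Delta_\eta=\eta_y^p-c\,\eta_x^p\in S'$. If $\Delta_\eta$ is a unit, then the $S'$-linear map
$$
L_\eta:S^+\oplus S'\to S\,dx\wedge dy,\qquad L_\eta(h,e)=\eta\wedge(dh+e\,y^{p-1}dy)
$$
is bijective. In particular, if $S'$ is a domain and $\Delta_\eta\neq0$, then $L_\eta$ is injective and becomes bijective after inverting $\Delta_\eta$.
\end{lem}
\pr The formula for $\Delta_\eta$ is (\ref{cart}) with $v=v_\eta$. The source and target of $L_\eta$ are free of rank $p^2$. So it suffices to prove injectivity when $S'$ is a field.

Let $\nu=dh+e\,y^{p-1}dy$ satisfy $\eta\wedge\nu=0$. Then $\nu(v)=0$, and (\ref{cart}) gives $\nu(v^p)=-e\,\eta_x^p\in S'$. The derivations $v$ and $v^p$ form a basis, so $\nu=\lambda\eta$ with $\lambda=-e\,\eta_x^p/\Delta_\eta\in S'$. Comparing the coefficients $a$ in (\ref{dec}) gives $\lambda=0$. Hence $\nu=0$, and so $h=0$ and $e=0$. \qed

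\section{Lifts of Frobenius and Relatively Exact Forms}
\label{rel}
For functions $f(x,y)$ and $c(X,Y)$ over $A$, define
$$
\phi_f(x,y)=(x^p+pf,\ y^p)
$$
and
\begin{equation}
\label{model}
\eta(f,c)=\frac1p\,\phi_f^*(dX+c\,dY)=x^{p-1}dx+df+c(x^p+pf,y^p)\,y^{p-1}dy .
\end{equation}
The map $\phi_f$ lifts the Frobenius map. Dividing a pull-back by $p$ is the familiar way of inverting the Cartier operator \cite{di}, and it underlies the descent of linear connections in \cite{ov}. Here we apply it to the non-linear equation $dX+c\,dY=0$.

\begin{lem}
\label{integ}
The form $\eta(f,c)$ is integrable at every point $z$ such that $f$ is a power series over $A$ at $z$ and $c$ is a power series over $A$ at $\phi_f(z)$.
\end{lem}
\pr Center the coordinates $X,Y$ at $\phi_f(z)$. Over $A_\Q$ the problem $\partial_Y\Theta=c\,\partial_X\Theta$, $\Theta(X,0)=X$ has a formal solution. It satisfies $d\Theta=\partial_X\Theta\cdot(dX+c\,dY)$. Take $\Psi=\frac1p\Theta\circ\phi_f$. \qed

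\medskip
If $h$ and $e$ have coefficients in an ideal $I$ of $A$, then
\begin{equation}
\label{vary}
\eta(f+h,c+e)\equiv\eta(f,c)+dh+e(x^p,y^p)\,y^{p-1}dy\pmod{pI}.
\end{equation}

Give $X$ weight $p$, and give $Y$ and $dY$ weight $p(p-1)$. With the notation of (\ref{normal}), put $f_0=\beta xy$ and $X_0=x^p+pf_0$. Then $dF_0=\eta(f_0,\gamma)$. The $p$-divisor of the reduction of $dF_0$ is
\begin{equation}
\label{lead}
\bar\beta^pX\quad(p\hbox{ odd}),\qquad (\bar\beta^2-\bar\gamma)(X-\bar\gamma Y)\quad(p=2).
\end{equation}
In both cases the coefficient of $X$ is non-zero.

The classification of relatively exact forms is the algebraic step in the method of \cite{ily,mov1}. We need a version for $F_0$ in which no denominator is lost. Let $E^+\subset A[x,y]$ be spanned by the monomials $x^iy^j$ with $(i,j)\not\equiv(0,0)$ modulo $p$. Define
$$
L_0(h,e)=dF_0\wedge\big(dh+e(X_0,y^p)\,y^{p-1}dy\big),\qquad h\in E^+,\quad e\in A[X,Y].
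$$

\begin{lem}
\label{exact}
Let $E$ be a homogeneous $2$-form of weight $n+p$ with coefficients in an ideal $I\subset A$. Suppose that $E=dF_0\wedge dG$ for some $G\in A_\Q[x,y]$. Then $E=L_0(h,e)$, where $h$ and $e\,dY$ are homogeneous of weight $n$ and have coefficients in $I$.
\end{lem}
\pr In each weight, $L_0$ is a map between free $A$-modules of finite rank. Its reduction is the map of Lemma \ref{linear} for the reduction of $dF_0$, with $S'=k[X,Y]$. This is injective by (\ref{lead}). Hence in each weight $L_0$ is split injective, with free cokernel.

Since $X_0\equiv x^p$ modulo $\m$, Nakayama's lemma in each weight gives $A[x,y]=E^++A[X_0,y^p]$. Write accordingly $G=h'+g(X_0,y^p)$, with coefficients in $A_\Q$. From $p\,dF_0=dX_0+\gamma\,d(y^p)$ we get
$$
E=L_0\big(h',\ p\,(\partial_Yg-\gamma\,\partial_Xg)\big).
$$
So a power of $p$ kills the class of $E$ in the cokernel. As $p$ is not a zero divisor, this class is zero. Applying a left inverse of $L_0$ to $E$ shows that the preimage has coefficients in $I$. \qed

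\medskip
Call a pair $(f,c)\in A[[x,y]]\times A[[X,Y]]$ {\it admissible} if $f-f_0$ and $(c-\gamma)dY$ have weight $>p$. Then $\eta(f,c)=dF_0+(\hbox{weight}>p)$.

\begin{pro}
\label{local}
Let $\omega$ be a center in the normal form (\ref{normal}). Let $(f,c)$ be admissible, and suppose that $\omega\wedge\eta(f,c)$ has coefficients in an ideal $I\subset A$. Then there are series $h$ and $e$ with coefficients in $I$ such that $h$ contains only monomials of $E^+$, the pair $(f+h,c+e)$ is admissible, and
$$
\omega\wedge\eta(f+h,c+e)=0 .
$$
\end{pro}
\pr Put $\eta=\eta(f,c)$. Let $E$ be the part of lowest weight of $\omega\wedge\eta$, and write this weight as $n+p$. Both forms begin with $dF_0$, so $n>p$.

Both forms are integrable at the origin, $\omega$ by hypothesis and $\eta$ by Lemma \ref{integ}. Write $d\Psi=w_1\omega$ and $d\Phi=w_2\eta$ with $\Psi(0)=\Phi(0)=0$. Then $\Phi=F_0+(\hbox{weight}>p)$. For every polynomial $\chi$ over $A_\Q$,
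$$
d\big(\Psi-\chi(\Phi)\big)\wedge d\Phi=w_1w_2\;\omega\wedge\eta .
$$
Let $G$ be the part of lowest weight of $\Psi-\chi(\Phi)$. If its weight is less than $n$, then $dG\wedge dF_0=0$. By (\ref{kernel}) we can then remove $G$ by changing $\chi$. After finitely many steps $\Psi-\chi(\Phi)$ has weight at least $n$, and its part $G$ of weight $n$ satisfies $dG\wedge dF_0=E$.

By Lemma \ref{exact}, $E=-L_0(h,e)$, with $h$ and $e\,dY$ of weight $n$ and with coefficients in $I$. The pair $(f+h,c+e)$ is admissible, and
$$
\eta(f+h,c+e)-\eta(f,c)=dh+e(X_0,y^p)\,y^{p-1}dy+(\hbox{weight}>n).
$$
This difference has coefficients in $I$. Therefore $\omega\wedge\eta(f+h,c+e)$ has coefficients in $I$ and weight $>n+p$. Repeating the step, we obtain corrections of increasing weights. Their sum proves the proposition. \qed

\section{Foliations with a Center in the Plane}
\label{cen}
Let $G\in A[X,Y]$ be a polynomial with $G(0,0)$ a unit. Denote by $\BB$ and $\AA$ the $\m$-adic completions of
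$$
A[X,Y,1/G]\qquad\hbox{and}\qquad A[x,y,1/G(x^p,y^p)] .
$$
Modulo each power of $\m$, their elements are rational functions. An element of $\AA$ has a Taylor expansion over $A$ at every point $z\in A^2$ at which $G(x^p,y^p)$ is a unit, and similarly for $\BB$. For $f\in\AA$, the function $G\circ\phi_f$ is a unit of $\AA$. Hence $\phi_f^*$ maps $\BB$ to $\AA$, and (\ref{model}) and (\ref{vary}) make sense for $(f,c)\in\AA\times\BB$.

We can now state the main result.

\begin{theo}
\label{main}
Let $\omega$ be a polynomial $1$-form over $A$, of any degree, in the normal form (\ref{normal}). Suppose that the origin is a center.
\begin{enumerate}
\item We have $\Delta_{\bar\omega}=r^pV$, where $V(0)\neq0$ and $R=\{r=0\}$ is an irreducible curve which passes through the origin and is smooth there. The form $\bar\omega/V$ is closed.
\item Write $V^{p-1}\bar\omega=dh+a\,x^{p-1}dx+b\,y^{p-1}dy$ as in (\ref{dec}). Then $a(0)\neq0$. Let $G\in A[X,Y]$ be any lift of $aV^p\in k[X,Y]$. There are an admissible pair $(f,c)\in\AA\times\BB$ and a unit $u\in\AA$ such that
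\begin{equation}
\label{pull}
\omega=\frac up\;\phi_f^*(dX+c\,dY).
\end{equation}
\end{enumerate}
Conversely, if (\ref{pull}) holds for some $G$ with $G(0,0)$ a unit, then the origin is a center.
\end{theo}

We call $R$ the {\it fold} of the center. If $\omega$ has degree $n$, then $\Delta_{\bar\omega}$ has degree at most $p(n-1)+n+1$. So $\deg R\leq n-1+(n+1)/p$.

\medskip
\pr The converse follows from Lemma \ref{integ}. We prove the direct statements in three steps.

{\it Step 1: the reduction.} Apply Proposition \ref{local} to $(f_0,\gamma)$ with $I=A$, and reduce the result modulo $\m$. We obtain a closed formal form
$$
\bar\eta=x^{p-1}dx+d\bar f+\bar c\,y^{p-1}dy,\qquad \bar\omega\wedge\bar\eta=0,
$$
where $\bar f$ contains only monomials of $E^+$ and $\bar c\in k[[X,Y]]$. The coefficients of $\bar\omega$ generate the ideal $(x,y)$ of $k[[x,y]]$. Hence $\bar\eta=m\bar\omega$ for a series $m$, and $m(0)=1$. By Lemma \ref{linear}, $\Delta_{\bar\eta}$ belongs to $k[[X,Y]]$, and its part of weight $p$ is (\ref{lead}). In particular $\Delta_{\bar\omega}\neq0$, by (\ref{scale}).

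We claim that $m$ is rational. The equation $d(\mu\bar\omega)=0$ for $\mu$ is linear over $k[X,Y]$. Moreover $k[[x,y]]=k[x,y]\otimes_{k[X,Y]}k[[X,Y]]$, and $k[[X,Y]]$ is flat over $k[X,Y]$. So the formal solutions are generated by the polynomial ones. Since $m$ is a solution, there is a polynomial solution $\mu$ with $\mu(0)\neq0$.

The forms $\bar\eta$ and $(\mu/m)\bar\eta$ are both closed. Thus $\mu/m$ is killed by $v_{\bar\omega}$, and hence by $v_{\bar\omega}^p$. As $\Delta_{\bar\omega}\neq0$, it lies in $k[[X,Y]]$. It is therefore the coefficient of $x^{p-1}dx$ in the decomposition (\ref{dec}) of the polynomial form $\mu\bar\omega$. So $\mu/m$ is a polynomial, and the claim follows.

Now $\Delta_{\bar\eta}=m^{p+1}\Delta_{\bar\omega}$ is a rational function of $X$ and $Y$. It vanishes at the origin and has a non-zero linear part in $X,Y$. Since $k$ is perfect, it is the $p$-th power of a rational function of $x,y$ with a non-zero linear part. This gives $\Delta_{\bar\omega}=r^pV$ as stated.

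Furthermore $mV=\Delta_{\bar\eta}/(mr)^p$ lies in $k(X,Y)$. Hence $\bar\omega/V=\bar\eta/(mV)$ is closed, which proves the first statement. Comparing decompositions (\ref{dec}), we find $a=V^p/(mV)$. So $a(0)\neq0$, and
\begin{equation}
\label{red}
\bar\eta=\frac{V^{p-1}}{a}\,\bar\omega,\qquad \bar f=\frac ha,\qquad \bar c=\frac ba,\qquad \Delta_{\bar\eta}=\frac{V^{p^2}}{a^{p+1}}\,r^p .
\end{equation}
Put $S'=\BB/\m\BB$ and $S=\AA/\m\AA$. By (\ref{red}), we have $\bar f\in S^+$ and $\bar c\in S'$, the function $m$ is a unit of $S$, and $\Delta_{\bar\eta}$ is a unit multiple of $r^p$. The element $r^p$ is prime in $S'$, because raising to the $p$-th power is an isomorphism of rings from $k[x,y]$ to $k[X,Y]$.

{\it Step 2: lifting.} An element of $S$ or $S'$ is a polynomial divided by a power of $\bar G$. Its lowest weight is that of its numerator. So we can lift it to $\AA$ or $\BB$ without creating terms of lower weight. In particular $(\bar f,\bar c)$ lifts to an admissible pair in $\AA\times\BB$.

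Suppose that $(f,c)\in\AA\times\BB$ is an admissible lift such that
$$
E=\omega\wedge\eta(f,c)\equiv0\pmod{\m^s},
$$
for some $s\geq1$. We look for a correction $(h_1,e_1)$ with coefficients in $\m^s$ which makes $E$ vanish modulo $\m^{s+1}$. Choose a basis of $\m^s/\m^{s+1}$ over $k$. By (\ref{vary}), for each component $\bar E\in S\,dx\wedge dy$ of the class of $E$ we must solve
\begin{equation}
\label{step}
L_{\bar\eta}(h_1,e_1)=-m\bar E .
\end{equation}

By Lemma \ref{linear}, this equation has a unique solution in $(S^+\oplus S')[1/r^p]$. On the other hand, apply Proposition \ref{local} with $I=\m^s$ to the Taylor expansions of $f$ and $c$. It shows that (\ref{step}) has a solution in formal power series at the origin, with $h_1$ and $e_1dY$ of weight $>p$. The two solutions coincide, by Lemma \ref{linear} over $k[[X,Y]]$.

Thus the coordinates of the rational solution over $S'$ are regular at the origin. Their only possible polar curve is $r^p=0$, which is irreducible and contains the origin. So they have no poles, and the solution lies in $S^+\oplus S'$.

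Lifting these solutions, we obtain an admissible pair congruent to $(f,c)$ modulo $\m^s$, for which $E\equiv0$ modulo $\m^{s+1}$. In the limit we have an admissible pair in $\AA\times\BB$ with $\omega\wedge\eta(f,c)=0$.

{\it Step 3: the factor $u$.} The two coefficients of $\bar\eta$ are coprime in $S$. Indeed, a common prime factor would divide $\Delta_{\bar\eta}$, so it would be $r$, whereas the zero of $\bar\eta$ at the origin is isolated.

Write $\eta=\eta(f,c)$, and suppose that $\omega\equiv u\eta$ modulo $\m^s$. Each component $\xi$ of the class of $\omega-u\eta$ modulo $\m^{s+1}$ satisfies $\xi\wedge\bar\eta=0$. By coprimality $\xi\in S\bar\eta$, so $u$ can be corrected to the next order. Starting from a lift of $1/m$, we obtain a unit $u\in\AA$ with $\omega=u\eta$. \qed

\begin{rem}\rm
Away from $R$, equation (\ref{step}) is always solvable, whether or not there is a center. The content of the theorem is that a center at one point removes the poles along the whole curve $R$, at every order.
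\end{rem}

For integer coefficients the theorem can be stated without completions. By an {\it integral rational function} we mean a quotient of two polynomials with integer coefficients whose denominator equals $1$ at the origin.

\begin{theo}
\label{two}
Let $P$ and $Q$ in (\ref{sys}) have integer coefficients. The origin is a center if and only if for every $s\geq1$ there are integral rational functions $u,f,c$, with $u(0)=c(0)=1$ and $f=O(3)$, such that
\begin{equation}
\label{cong}
\omega\equiv u\,\big(x\,dx+df+c(x^2+2f,y^2)\,y\,dy\big)\pmod{2^s}.
\end{equation}
In that case $\omega$ has, modulo $2$, a polynomial inverse integrating factor $V$ with $V(0)=1$.
\end{theo}
\pr The form $\omega$ is in the normal form (\ref{normal}) over $\Z_2$, with $\beta=0$ and $\gamma=1$. If the origin is a center, apply Theorem \ref{main} with $G\in\Z[X,Y]$ and $G(0,0)=1$, and reduce (\ref{pull}) modulo $2^s$.

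Conversely, the right side of (\ref{cong}) has linear part $x\,dx+y\,dy$ and is a center by Lemma \ref{integ}. Each focal value is a polynomial over $\Q$ in finitely many Taylor coefficients. So each focal value of $\omega$ is a $2$-adic limit of zeros. \qed

\medskip
The right side of (\ref{cong}) is a rationally reversible center, and multiplying (\ref{cong}) by $2$ gives the formula of the Introduction. Thus every center with integer coefficients is a $2$-adic limit of rationally reversible ones, whose denominators are powers of one fixed polynomial.

\section{Persistence of Centers and Melnikov Functions}
\label{mel}
For generic pencils $F^p/G^q$, Movasati \cite{mov1} showed that if one center survives a deformation, then all the others do. The reason is that the monodromy orbit of one vanishing cycle generates the homology of the fiber. In the next theorem the irreducibility of the fold takes the place of the monodromy. No global first integral is assumed, and no deformation is needed. In this section $k$ is algebraically closed.

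\begin{theo}
\label{prop}
Let $\omega$ be a polynomial $1$-form over $A$ with an ordinary center, and let $R$ be its fold. Let $z\in A^2$ be a point whose reduction $\bar z$ is a zero of $\bar\omega$ lying on $R$. Suppose that $\Delta_{\bar\omega}$ has multiplicity exactly $p$ at $\bar z$. Then $\omega$ is integrable at $z$.
\end{theo}
\pr Put the center in normal form at the origin. By the assumption on the multiplicity, $V(\bar z)\neq0$ and $R$ is smooth at $\bar z$. Formula (\ref{cart}) for $V^{p-1}\bar\omega$ gives
$$
rV=a^{1/p}\,\bar\omega_y-b^{1/p}\,\bar\omega_x .
$$
The left side has a simple zero at $\bar z$, and both $\bar\omega_x$ and $\bar\omega_y$ vanish there. So the Cartier transform $\theta=a^{1/p}dx+b^{1/p}dy$ is not zero at $\bar z$.

We can arrange that $a(\bar z)\neq0$, that is, $\theta\wedge dy\neq0$ at $\bar z$. This already holds if $\bar z$ is the origin. Otherwise put
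$$
x'=x+\lambda y^2,\qquad y'=y+\lambda'x'^{\,p+1}.
$$
This change of coordinates has Jacobian $1$ and preserves (\ref{normal}). For general $\lambda$ we have $x'(\bar z)\neq0$. Modulo $\m$ we have $dy'=dy+\bar\lambda'x'^{\,p}dx'$, so $\theta\wedge dy'\neq0$ at $\bar z$ for general $\lambda'$.

Now $G(x^p,y^p)$ is a unit at $z$. Hence (\ref{pull}) can be expanded at $z$, and Lemma \ref{integ} applies. \qed

\medskip
The ring $A$ may have nilpotents, so the theorem also governs Melnikov functions of all orders. Let $A$ be a complete discrete valuation ring whose fraction field $K$ is embedded in $\C$. Consider a deformation
$$
\omega_\epsilon=\omega+\epsilon\omega_1+\epsilon^2\omega_2+\cdots
$$
of a form $\omega$ over $A$, by complex polynomial $1$-forms of arbitrary degrees. For a center $z$ of $\omega$, let $M_i^z$ be the coefficient of $\epsilon^i$ in the displacement of the holonomy along the vanishing cycles at $z$.

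\begin{cor}
\label{melnikov}
Let $z$ and $z'$ be ordinary centers of $\omega$ with the same fold. For every $l$,
$$
M_1^z\equiv\cdots\equiv M_l^z\equiv0\quad\Longleftrightarrow\quad M_1^{z'}\equiv\cdots\equiv M_l^{z'}\equiv0 .
$$
In particular, $z$ persists as a center if and only if $z'$ does.
\end{cor}
\pr By Fran\c coise's recursion \cite{fra}, applied near $z$, the left condition says that $\omega_\epsilon$ is integrable at $z$ modulo $\epsilon^{l+1}$. This amounts to the vanishing of the focal values modulo $\epsilon^{l+1}$. These are polynomial equations over $K$ in the coefficients of $\omega_1,\ldots,\omega_l$. The same is true at $z'$.

By the Nullstellensatz it suffices to compare the solutions over finite extensions of $K$. After replacing $A$ by its integral closure in such an extension and rescaling $\epsilon$, we may assume that $\omega_1,\ldots,\omega_l$ are defined over $A$.

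Put $A'=A[\epsilon]/(\epsilon^{l+1})$. If the left condition holds, then $z$ moves to a center of $\omega_\epsilon$ over $A'$. The reduction is still $\bar\omega$, so this center is ordinary and has the same fold. By the first part of Theorem \ref{main} at $z'$, the multiplicity of $\Delta_{\bar\omega}$ at $\bar z'$ is $p$. Theorem \ref{prop} over $A'$ now gives the right condition. The situation is symmetric in $z$ and $z'$. \qed

\begin{exa}\rm
Let $g=y+\cdots\in{\mathbb F}_2[y]$ be separable of degree $n$, and let $\bar\omega=x\,dx+g(y)dy$. Then $\Delta_{\bar\omega}=g^2+x^2g'$ is the square of $r=g+x\sqrt{g'}$. This polynomial is linear in $x$ with coprime coefficients, so it is irreducible. It is smooth at the $n$ zeros of $\bar\omega$, which are simple and therefore lift.

Hence every system (\ref{sys}) with integer coefficients, of any degree, which reduces to $\bar\omega$ and has a center at the origin has at least $n$ complex centers. This class contains the systems with this reduction that are reversible under $x\mapsto-x$. Corollary \ref{melnikov} applies to any two of these $n$ centers.
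\end{exa}

Ilyashenko's theorem \cite{ily} says that a center close to a generic Hamiltonian one is Hamiltonian. In the next statement, closeness is replaced by a congruence.

\begin{cor}
\label{ham}
Let $A$ be a complete discrete valuation ring, and let $\omega$ have degree $n$. Suppose that $\bar\omega$ has exactly $n^2$ zeros in $k^2$, and that $\Delta_{\bar\omega}=r^p$ with $r$ irreducible and smooth at these zeros. If $\omega$ has an ordinary center, then $d\omega=0$.
\end{cor}
\pr By B\'ezout's theorem the zeros of $\bar\omega$ are simple, so they lift to $n^2$ zeros of $\omega$. These lifts form the complete intersection $\omega_x=\omega_y=0$ in the projective plane. By Theorem \ref{prop}, $\omega$ is integrable at each of them, so $d\omega$ vanishes there. The coefficient of $d\omega$ has degree less than $n$. By Max Noether's theorem it is zero. \qed

\begin{exa}\rm
Let $n$ be even, and consider over ${\mathbb F}_2$
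$$
\bar\omega=x\,dx+y\,dy+(x+y)^nd(x+y)+y^ndy .
$$
Lemma \ref{linear} gives $\Delta_{\bar\omega}=(x+y+y^n)^2$. The zeros of $\bar\omega$ are given by $x=y+y^n$ and $y+y^n+y^{n^2}=0$, so there are exactly $n^2$ of them. Consequently, a system (\ref{sys}) of degree $n$ with integer coefficients which reduces to $\bar\omega$ has a center if and only if it is Hamiltonian.
\end{exa}

\noindent{\bf Challenge:} Two questions remain. Does the $p$-divisor of a center contain the $p$-th power of a curve through the center also at the odd primes where the center is not ordinary? And which conditions on the pair $(f,c)$ of Theorem \ref{main} imply that the center has an algebraic fold, or an integrating factor of Darboux type, in characteristic zero?

\end{document}
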